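# A direct proof of Cao's multiple cover formula for del Pezzo surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove Cao's formula relating the twisted Gromov–Witten and Donaldson–Thomas invariants of $S\times\mathbb P^1$, for every del Pezzo surface $S$ and every curve class on $S$. Stable maps and stable sheaves each define a cycle in the cotangent bundle of a linear system. We compare the two cycles at general points, where the problem reduces to a single $(-1,-1)$-curve.

## 1. Results and previous work

We work over $\mathbb C$. Let $S$ be a del Pezzo surface with canonical bundle $K$, let $\beta\neq0$ be an effective class on $S$, and put $\deg\beta=-K\cdot\beta$. For $Y=S\times\mathbb P^1$ and $\gamma_i\in H^*(Y)$, Cao [C1] defines

$$\mathrm{GW}_\beta(\gamma_1,\dots,\gamma_n)=\int_{[\overline M_{0,n}(Y,\beta)]^{\rm vir}}e(R^1\pi_*f^*K_Y)\prod_i\mathrm{ev}_i^*\gamma_i,$$

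$$\mathrm{DT}_\beta(\gamma_1,\dots,\gamma_n)=(-1)^{\deg\beta-1}\int_{[M_{Y,\beta}]^{\rm vir}}\prod_i\tau(\gamma_i).$$

Here $\pi$ and $f$ are the universal curve and map. The space $M_{Y,\beta}$ parametrizes stable one-dimensional sheaves of class $\beta$ with $\chi=1$, and $\tau(\gamma)$ is obtained by integrating $\gamma$ over their support cycles.

**Theorem A.** *For every del Pezzo surface $S$ and all insertions,*
$$\mathrm{GW}_\beta(\gamma_1,\dots,\gamma_n)=\sum_{k\mid\beta}k^{n-3}\,\mathrm{DT}_{\beta/k}(\gamma_1,\dots,\gamma_n).$$

For toric $S$ this is the main theorem of [C1] (Theorem 1.6, restated as Theorem 3.8). The separate check in [C1] for local curves of degree at most two is not treated here.

We deduce Theorem A from a statement on $S$. Let $W_\beta=\overline M_{0,0}(S,\beta)$ and $E=R^1\pi_*f^*K$. Let $M_\beta$ be the moduli space of stable sheaves on $S$ of class $\beta$ with $\chi=1$. Let $\rho:W_\beta\to|\beta|$ and $\sigma:M_\beta\to|\beta|$ be the support maps, and let $\mu_k:|\beta/k|\to|\beta|$ be multiplication by $k$.

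**Theorem B.** *In $A_*(|\beta|)_{\mathbb Q}$, with $c$ the total Chern class,*
$$\rho_*\big(c(E)\cap[W_\beta]^{\rm vir}\big)=\sum_{k\mid\beta}\frac1{k^3}\,(\mu_k\sigma)_*\big(c(\Omega_{M_{\beta/k}})\cap[M_{\beta/k}]\big).$$

The zero-dimensional part of Theorem B is Katz's conjecture [Ka] for the total space of $K$.

**Previous work.** Cao reduces his theorem to Katz's conjecture, which was proved for toric $S$ by Cao–Maulik–Toda [CMT, Corollary A.7]. That proof passes through curve counts of all genera. It combines the GW/DT correspondence [MNOP], the DT/PT correspondence and Hall algebra wall-crossing [Br, T], and a vanishing theorem.

Since then, Pardon [P] has proved the GW/PT correspondence without a toric hypothesis, and Karpov–Thimm [KT] have extended his method to stable pairs on Calabi–Yau fourfolds. Zhao [Z] relates sheaves to stable pairs on local surfaces using vanishing cycles and support theorems. Cao [C2] treats a different fourfold, $\mathcal O_{\mathbb P^2}(-1)\oplus\mathcal O_{\mathbb P^2}(-2)$, by localization. I know of no earlier direct comparison of the two sides of Theorem A.

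**What is new.**

1. The proof is direct. It uses standard deformation theory, Serre duality and intersection theory [F, V, BF]. It needs no stable pairs, higher genus invariants, wall-crossing or vanishing cycles. Its only enumerative input is the Aspinwall–Morrison formula ([M], [CK, §9.2]), in which $g$ is the universal map:
$$\int_{\overline M_{0,0}(\mathbb P^1,k)}e\big(R^1\pi_*g^*\mathcal O(-1)^{\oplus2}\big)=\frac1{k^3}.\tag{1}$$
2. It covers all del Pezzo surfaces and all Chern classes at once.
3. It fills a gap. In the arXiv text of [C1], Proposition 3.5(2) handles the insertion $\gamma\in H^4(S)$ by asserting that both invariants vanish. They need not: for lines in $\mathbb P^2$ both equal $6$ (see §2). This insertion requires the one-dimensional part of Theorem B.

**Ideas used.** Encoding Chern classes by conic cycles in a cotangent bundle goes back to Sabbah and Kennedy [S, Ke]. Torsors under the canonical bundle of a surface are used to describe sheaves on local curves by Kinjo–Masuda [KM]. The argument with torsion line bundles is Beauville's [Be]. Stable sheaves on a $(-1,-1)$-curve were determined in [HST, Ka]. Reducing to such curves is the classical heuristic for multiple cover formulas, and generic transversality also underlies [P]. Here that reduction is a dimension count.

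## 2. Preliminaries, and why Theorem B implies Theorem A

A one-dimensional sheaf $F$ with $\chi(F)=1$ is stable exactly when every proper subsheaf has $\chi\le0$. Stability gives $\operatorname{Ext}^2(F,F)=\operatorname{Hom}(F,F\otimes K)^*=0$. So the fine projective moduli space $M_\beta$ is smooth of dimension $\beta^2+1$, or empty. The rank of $E$ and the virtual dimension of $W_\beta$ are both $\deg\beta-1$.

A flat family of pure one-dimensional sheaves on $S$ is locally the cokernel of a square matrix $\varphi$. Then $\det\varphi$ defines a family of divisors which annihilates the sheaves. This defines $\sigma$.

For a genus zero stable map $f:\Sigma\to S$, the sheaf $f_*\mathcal O_\Sigma$ is pure and $R^1f_*\mathcal O_\Sigma=0$. These sheaves therefore form a flat family, which defines $\rho$. Since $\rho(f)$ annihilates $f_*\mathcal O_\Sigma$, the map $f$ factors through $\rho(f)$, also in families.

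If $K^2=1$, we assume that $|-K|$ has no cuspidal member, as holds for general $S$. This loses nothing. Theorem B is equivalent to the numerical identities obtained by capping with powers of the hyperplane class, and these are deformation invariant. For the sheaf side, note that $M_\beta$ deforms smoothly with $S$ because $\operatorname{Ext}^2(F,F)=0$.

**Proof of Theorem A from Theorem B.** The cohomology of $Y$ is even. An insertion from $H^0$ kills both sides, and an insertion $D\in H^2$ multiplies both sides by $D\cdot\beta$. For dimension reasons it therefore suffices to treat a single $\gamma\in H^4(Y)$.

A stable sheaf on $Y$ of class $\beta$ lies over finitely many points of $\mathbb P^1$. A coordinate regular at these points acts on it as an endomorphism, hence as a scalar. So the sheaf is $F\boxtimes\mathcal O_t$ with $F\in M_\beta$. By the Künneth formula, its tangent and obstruction spaces are
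$$T_FM_\beta\oplus T_t\mathbb P^1\qquad\text{and}\qquad T_FM_\beta\otimes T_t\mathbb P^1,$$
and the same holds in families. Thus $M_{Y,\beta}=M_\beta\times\mathbb P^1$, with virtual class $e(T_{M_\beta}\boxtimes T_{\mathbb P^1})$. Adjunction gives $\beta^2+1\equiv\deg\beta-1\pmod 2$, so the sign in $\mathrm{DT}$ replaces this bundle by its dual.

Likewise $\overline M_{0,0}(Y,\beta)=W_\beta\times\mathbb P^1$, with the product virtual class and twisting bundle $E\boxtimes K_{\mathbb P^1}$. Let $\delta\in H^2(|\beta|\times\mathbb P^1)$ be obtained by integrating $\gamma$ over the curves $C\times\{t\}$. Then

$$\mathrm{GW}_\beta(\gamma)=\int_{[W_\beta]^{\rm vir}\times\mathbb P^1}e(E\boxtimes K_{\mathbb P^1})\,(\rho\times1)^*\delta,$$

$$k\,\mathrm{DT}_{\beta/k}(\gamma)=\int_{M_{\beta/k}\times\mathbb P^1}e(\Omega_{M_{\beta/k}}\boxtimes K_{\mathbb P^1})\,(\mu_k\sigma\times1)^*\delta .$$

A bundle $\mathcal E$ of rank $r$ satisfies $e(\mathcal E\boxtimes K_{\mathbb P^1})=c_r(\mathcal E)+c_{r-1}(\mathcal E)\,c_1(K_{\mathbb P^1})$. So Theorem B in dimensions $0$ and $1$ gives $\mathrm{GW}_\beta(\gamma)=\sum_{k\mid\beta}k^{-2}\,\mathrm{DT}_{\beta/k}(\gamma)$. ∎

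For lines in $\mathbb P^2$ and $\gamma$ the point class of $S$, both moduli spaces are the dual plane and $\delta$ is its hyperplane class. The invariants are $(-3)(-2)=6$.

## 3. Cycles in the cotangent bundle

Put $B=|\beta|$ and $b=\dim B$. Suppose we are given:

- a proper Deligne–Mumford stack $P$ with a class $[P]\in A_r(P)_{\mathbb Q}$;
- a map $h:P\to B$;
- a bundle $\mathcal E$ of rank $r$ on $P$ and a homomorphism $u:h^*\Omega_B\to\mathcal E$.

Then $(x,\xi)\mapsto u_x(\xi)$ is a section of $\mathcal E$ on $P\times_BT^*B$. Let $Z$ be its zero scheme, and let $I\subset T^*B$ be the image of $Z$, a closed cone.

Assume $\dim I\le b$. The localized Euler class of the section [F, §14.1], applied to the pullback of $[P]$, lies in $A_b(Z)_{\mathbb Q}$. Its pushforward to $I$ is a well-defined $b$-dimensional *cycle*, which we denote by $\Lambda(P)$.

**Lemma 1.** *The class $h_*(c(\mathcal E)\cap[P])$ depends only on $\Lambda(P)$, and does so linearly.*

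*Proof.* Let $q:\mathbb P(\Omega_B\oplus\mathcal O)\to B$ be the projective completion of $T^*B$, and let $\zeta=c_1(\mathcal O(1))$. Our section extends to a section of $\mathcal E(1)$. Its zeros at infinity map to $\mathbb P(I)$, which has dimension less than $b$. So the closure of $\Lambda(P)$ represents the pushforward of $c_r(\mathcal E(1))$, namely
$$\sum_{i=0}^b\zeta^i\cap q^*h_*\big(c_{r-i}(\mathcal E)\cap[P]\big).$$
By the projective bundle theorem [F, Theorem 3.3], this sum determines each coefficient. ∎

We write $K$ also for its pullback to any curve. Since $T_CB=H^0(\mathcal O_C(C))$ and $\omega_C=K(C)|_C$, duality gives
$$T^*_CB=H^1(C,K),$$
also in families. We apply the construction in two cases.

- **Maps.** Take $P=W_\beta$ with its virtual class, $h=\rho$ and $\mathcal E=E$. Let $u$ be the pullback $f^*:H^1(C,K)\to H^1(\Sigma,K)$.
- **Sheaves.** Take $P=M_\beta$, $h=\sigma$, $\mathcal E=\Omega_{M_\beta}$ and $u=d\sigma^*$.

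The dimension assumption will be checked in §§5–6.

A class $\xi\in H^1(C,K)$ with Čech cocycle $(\xi_{ij})$ defines an affine line bundle
$$p:X_\xi\to C.$$
It is glued from open pieces of the total space of $K|_C$ by the translations $\xi_{ij}$. We say that a sheaf $F$ *lifts* to $X_\xi$ if $F=p_*G$ for a coherent sheaf $G$. The support of $G$ is then finite over $C$.

**Lemma 2.** *In both cases, $(x,\xi)$ lies in $Z$ if and only if $x$ lifts to $X_\xi$. The same holds for points with values in $\mathbb C[\epsilon]$, where $\epsilon^2=0$.*

*Proof.* A map $f$ lifts exactly when $f^*\xi=0$, which settles the first case.

A lift of a sheaf $F$ is a $p_*\mathcal O_{X_\xi}$-module structure on it. This is a collection of local maps $\theta_i:F\to F\otimes K$ with $\theta_i-\theta_j=\xi_{ij}\cdot\mathrm{id}$. So $F$ lifts exactly when the class
$$\xi\cdot\mathrm{id}\in H^1(\mathcal Hom(F,F\otimes K))\subset\operatorname{Ext}^1_S(F,F\otimes K)$$
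vanishes. We identify this class with $d\sigma^*\xi$.

A local section of $\mathcal Ext^1(F,F)$ is given by a deformation $\varphi+\epsilon\psi$ of a presentation matrix. The resulting deformation of the divisor $C$ defines an $\mathcal O_C$-linear map
$$t:\mathcal Ext^1(F,F)\to\mathcal O_C(C),\qquad\psi\mapsto\operatorname{tr}(\operatorname{adj}(\varphi)\psi)/\det\varphi,$$
which induces $d\sigma$. This map is nonzero. Indeed, near a general point of $C$ we have $\det\varphi=\text{unit}\cdot y^m$ for a coordinate $y$, and then $t(\partial_y\varphi)=m/y\ne0$.

By duality on $C$, the functional
$$\lambda:\operatorname{Ext}^2(F,F\otimes K)=H^1(\mathcal Ext^1(F,F)\otimes K)\xrightarrow{\,t\,}H^1(\omega_C)\to\mathbb C$$
is therefore nonzero. Its source is dual to $\operatorname{Hom}(F,F)=\mathbb C$. So by Serre duality on $S$, the Yoneda product followed by $\lambda$ identifies $\operatorname{Ext}^1(F,F\otimes K)$ with $T_F^*M_\beta$. For $a\in\operatorname{Ext}^1(F,F)$, linearity of $t$ gives, up to a universal sign,
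$$\lambda\big(a\circ(\xi\cdot\mathrm{id})\big)=\langle t(a),\xi\rangle=\langle a,d\sigma^*\xi\rangle .$$

These constructions work in families, and the Ext groups have constant dimension on $M_\beta$. So we have identified two maps of vector bundles, compatibly with base change. ∎

## 4. General covectors

**Lemma 3.** *An irreducible family of integral rational curves of degree $d$ on $S$ has dimension at most $d-1$. If equality holds, the normalization $\nu:\mathbb P^1\to S$ of a general member is an immersion, with normal bundle $N=\mathcal O(d-2)$.*

*Proof.* This is the standard Arbarello–Cornalba argument. At a general member, the normal sheaf of $\nu$ modulo torsion is $\mathcal O(d-2-e)$, where $e$ counts the zeros of $d\nu$. The tangent space of the family injects into the sections of this bundle, because a deformation of $\nu$ that is generically tangent to the curve does not move its image. So the dimension is at most $\max(0,d-1-e)$.

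This proves everything except the immersion claim for $d=1$. In that case the Hodge index theorem and adjunction show that the curve is a smooth $(-1)$-curve, or that $K^2=1$ and it lies in $|-K|$. In the latter case it is nodal by our assumption. ∎

For $k\mid\beta$ put $d=\deg(\beta/k)$. Let $V_{\beta/k}$ be the union of the $(d-1)$-dimensional families of integral rational curves in $|\beta/k|$. Shrink it to a smooth dense open subset over which the normalizations form a family of immersions. Define
$$\Lambda_k^\circ=\{(kC_0,\xi)\in T^*B:\ C_0\in V_{\beta/k},\ \nu^*\xi=0\},$$
and let $\Lambda_k$ be its closure, regarded as a reduced cycle.

We will use one dimension count repeatedly. Let $C$ be any effective divisor whose reduced components $C_i$ are rational of degrees $d_i$. Let $C'$ be the normalization of $C_{\rm red}$ with $j\in\{0,1\}$ pairs of points glued, where glued points have the same image in $C$. Then
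$$H^1(C,K)\to H^1(C',K)\ \text{ is onto, and }\ h^1(C',K)=\sum_i(d_i-1)+j.\tag{2}$$
The map is onto because the cokernel of the underlying map of sheaves on $C$ has finite support. The dimension follows from Riemann–Roch, since $H^0(C',K)=0$.

In particular, $\Lambda_k^\circ$ is a vector bundle of rank $b-(d-1)$ over $V_{\beta/k}$. So it has pure dimension $b$.

**Lemma 4.** *Let $I\subset T^*B$ be constructible. Suppose that for each $(C,\xi)\in I$, the components of $C$ are rational and $X_\xi$ contains a connected complete curve mapping onto $C_{\rm red}$. Then $I\smallsetminus\bigcup_k\Lambda_k^\circ$ has dimension less than $b$.*

*Proof.* Let $\nu_i$ be the normalization of $C_i$, and let $D$ be the normalization of an integral complete curve in $X_\xi$. Since $p$ is affine, the map $D\to C$ is nonconstant, so it has the form $\nu_i\circ g$. Pullback by $g$ is injective on $H^1$, by the trace map. Hence $\nu_i^*\xi=0$, and $\nu_i$ has a lift $\tilde\nu_i$. Lifts of $\nu_i\circ g$ are unique because $H^0(D,K)=0$. Thus
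$$\text{every integral complete curve in }X_\xi\text{ is some }\tilde\nu_i(\mathbb P^1).\tag{3}$$

Fix the classes and multiplicities of the $C_i$; there are finitely many choices. By Lemma 3, $C$ varies in dimension at most $\sum(d_i-1)$. By hypothesis every $\nu_i$ lifts. By (2), this imposes $\sum(d_i-1)$ independent conditions on $\xi\in\mathbb C^b$.

If $C$ has several components, two of the lifts must meet. Then $\xi$ vanishes on one of finitely many curves $C'$ with $j=1$, which is one further condition. If instead $C=kC_0$ with $C_0$ integral and $C_0\notin V_{\beta/k}$, then $C$ varies in dimension less than $d-1$. In both cases the total dimension is less than $b$. ∎

Call $(C,\xi)\in\Lambda_k^\circ$ **good** if $\xi$ extends to a class $\hat\xi\in H^1(2C,K)$ such that $\nu$ lifts to an embedding onto a curve
$$R\subset\hat X:=X_{\hat\xi}\qquad\text{with}\qquad\mathcal J/\mathcal J^2\cong\mathcal O(1)^{\oplus2},$$
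where $\mathcal J$ is the ideal of $R$. By (3), $R$ is then the only integral complete curve in $\hat X$.

**Lemma 5.** *Good points are Zariski dense in $\Lambda_k^\circ$.*

*Proof.* Fix $C=kC_0$. The restriction $H^1(2C,K)\to H^1(C,K)$ is onto. So it suffices to show that a general $\hat\xi$ with $\nu^*\hat\xi=0$ has the required properties.

The lift $\tilde\nu$ is an immersion because $\nu$ is. By (2) with $j=1$, it is injective when $\hat\xi$ avoids finitely many hyperplanes.

Locally, $\hat X$ is cut out in the smooth total space of $K$ by the square of a function vanishing on the lifted curve. So the normal bundle $\hat N$ of $\tilde\nu$ is computed as in a smooth threefold. It is an extension
$$0\to\nu^*K=\mathcal O(-d)\to\hat N\to N=\mathcal O(d-2)\to0 .$$

Let $\mathcal I$ be the ideal of $C_0$ in $2C$, and add to $\hat\xi$ a cocycle $(\eta_{ij})$ with values in $\mathcal I\otimes K$. The local lifts of $\nu$ do not change, while the gluing maps of $\hat N$ change by the normal derivatives $d\eta_{ij}:N\to\nu^*K$. So the extension class changes by the image of $\eta$ under
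$$H^1(\mathcal I\otimes K)\to H^1(\mathbb P^1,N^\vee\otimes\nu^*K).$$
This map is onto, because the map of sheaves is onto away from the singular points of $C_0$. Hence every extension occurs.

One such extension is given by the surjection $(x^{d-1},y^{d-1}):\mathcal O(-1)^{\oplus2}\to\mathcal O(d-2)$. Finally, $\hat N\cong\mathcal O(-1)^{\oplus2}$ is equivalent to the open condition $H^0(\hat N)=0$. ∎

**Lemma 6.** *In either case of §3, let $z=(x,\xi)\in Z$ lie over a good point. Then $T_zZ$ has a subspace of codimension at most $b$ which injects into $T_xP$, and whose image consists of deformations that lift to $\hat X\times\operatorname{Spec}\mathbb C[\epsilon]$.*

*Proof.* Every first-order deformation $C_\epsilon$ of $C=\{s=0\}$ lies in $2C\times\operatorname{Spec}\mathbb C[\epsilon]$, since $(s+\epsilon s')(s-\epsilon s')=s^2$. So restriction of $\hat\xi$ defines a section of $T^*B$ over the first-order neighbourhood of the point $C\in B$.

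Take the tangent vectors $(x_\epsilon,\xi_\epsilon)\in T_zZ$ with $\xi_\epsilon=\hat\xi|_{C_\epsilon}$. This imposes at most $b$ linear conditions. Such a vector is determined by $x_\epsilon$, which lifts by Lemma 2. ∎

## 5. The cycle of sheaves

**Proposition 7.** *The cycle $\Lambda(M_\beta)$ is defined and equals $\Lambda_1$.*

*Proof.* **Step 1: the dimension bound.** Let $Z'$ be a reduced irreducible component of $Z$, with image $A\subset B$. At a general point $(F,\xi)$ the map $Z'\to A$ is submersive. So $T_CA\subset\operatorname{im}d\sigma_F$, and $\xi$ annihilates $T_CA$. Thus $Z'$ maps into the closure of the conormal bundle of the smooth locus of $A$, which has dimension $b$. Hence $\Lambda(M_\beta)$ is defined. It has integer coefficients because $M_\beta$ is a scheme.

**Step 2: irrational curves contribute nothing.** Suppose a component of $C$ has normalization $D$ of positive genus. Let $\ell>\deg\beta$ be prime. The map $H^1(C,\mathbb Z/\ell)\to H^1(D,\mathbb Z/\ell)$ is onto, so some $\mathbb Z/\ell$-torsor on $C$ is nontrivial on $D$. By proper base change, it extends to the universal divisor over an étale neighbourhood $B'$ of $C\in B$. Let $L$ be the associated $\ell$-torsion line bundle.

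Tensoring by $L$ preserves supports and Euler characteristics, hence stability. So it defines an action of $\mathbb Z/\ell$ on $M_\beta\times_BB'$ over $B'$.

Suppose $\sigma(F)=C$ and $F\otimes L\cong F$. The pullback of $F$ to $D$, modulo torsion, has rank $r$ with $1\le r\le\deg\beta<\ell$. Taking determinants gives $L^r|_D\cong\mathcal O_D$, which is impossible. Since $\sigma$ is proper, the action is therefore free after shrinking $B'$.

The cotangent bundle and the section $d\sigma^*\xi$ descend to the quotient. So the localized Euler class is pulled back along a covering of degree $\ell$, and its pushforward to $T^*B'$ is divisible by $\ell$. This holds for all large primes $\ell$. Hence no component of $\Lambda(M_\beta)$ meets $T_C^*B$.

A lift of a stable sheaf has connected support. By Lemmas 2 and 4, $\Lambda(M_\beta)$ is therefore supported on $\bigcup_k\Lambda_k$.

**Step 3: the fibre over a good point.** Let $(F,\xi)\in Z$ lie over a good point of $\Lambda_k^\circ$, and let $G$ be any lift of $F$. It is pure and is supported set-theoretically on $R$. Since $\chi(G)=1$, it has a nonzero section. This section generates a subsheaf $\mathcal O_\Gamma$ with $\Gamma_{\rm red}=R$.

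Filter $\mathcal O_\Gamma$ by the powers of $\mathcal J$. The graded pieces are $\mathcal O_R$ and quotients of $\operatorname{Sym}^i(\mathcal J/\mathcal J^2)=\mathcal O(i)^{\oplus(i+1)}$ for $i\ge1$. Every nonzero piece has positive $\chi$. So $\chi(\mathcal O_\Gamma)\ge1$, with equality only if $\Gamma=R$. Stability now forces $G=\mathcal O_\Gamma=\mathcal O_R$.

Thus $F=\nu_*\mathcal O_{\mathbb P^1}$ and $k=1$. In particular, no component of $\Lambda_k$ with $k>1$ lies in $I$. Conversely, when $k=1$ the sheaf $\nu_*\mathcal O_{\mathbb P^1}$ is stable and lifts. So the fibre of $Z$ over a good point of $\Lambda_1^\circ$ is a single point $z$.

**Step 4: the multiplicity.** We have $H^1(\mathcal O_R)=0$ and $H^0((\mathcal J/\mathcal J^2)^\vee)=0$, so $\operatorname{Ext}^1_{\hat X}(\mathcal O_R,\mathcal O_R)=0$. Lemma 6 then gives $\dim T_zZ\le b$. Since $b$ is the expected dimension of $Z$, the section is transverse at $z$.

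The proper map $Z\to I$ thus has a single transverse zero over each point of a dense subset of $\Lambda_1$. So every component of $\Lambda_1$ has coefficient $1$. ∎

## 6. The cycle of maps

**Proposition 8.** *The cycle $\Lambda(W_\beta)$ is defined and equals $\sum_{k\mid\beta}k^{-3}\Lambda_k$.*

*Proof.* A genus zero stable map has connected domain, and its image has rational components. By Lemmas 2 and 4, $\dim I\le b$ and the cycle is supported on $\bigcup_k\Lambda_k$.

Consider a good point of $\Lambda_k^\circ$. A map lifts exactly when it has the form $\nu\circ g$ with
$$g\in\Phi:=\overline M_{0,0}(R,k).$$
The stack $\Phi$ is smooth of dimension $2k-2$. It embeds in $W_\beta$ because $\nu$ is an immersion and is birational onto its image.

*The zero scheme $Z$ is smooth along $\Phi$.* We have $\operatorname{Hom}(g^*(\mathcal J/\mathcal J^2),\mathcal O_\Sigma)=H^0(g^*\mathcal O(-1))^{\oplus2}=0$. So every first-order deformation of $g$ in $\hat X$ stays in $R$, and Lemma 6 gives
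$$\dim T_zZ\le b+2k-2.$$
On the other hand, varying both $g$ and the point of $\Lambda_k^\circ$ gives a family of this dimension in $Z$ through $z$.

*The stack $W_\beta$ is smooth along $\Phi$.* The sequence $0\to T_{\mathbb P^1}\to\nu^*T_S\to N\to0$ shows that $TW_\beta/T\Phi=H^0(g^*N)$ and that the obstruction space is $H^1(g^*N)$. As $N=\mathcal O(d-2)$, the first space vanishes if $d=1$ and the second vanishes if $d\ge2$. Either way $W_\beta$ is smooth near $\Phi$. Its virtual class there is the Euler class of the obstruction bundle $\mathrm{Ob}$.

Since $Z\to I$ is proper, both smoothness statements hold over a dense open subset of each component of $\Lambda_k$. Shrink this subset so that it misses the other components of $I$ and $Z$ is smooth over it, and choose our good point in it. By the excess intersection formula [F, §6.3], the coefficient of the component is
$$\int_\Phi c_{2k-2}(\mathrm{Ob}+E-N_Z),$$
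where $N_Z$ is the normal bundle of $Z$ in $W_\beta\times_BT^*B$.

Bundles pulled back from the base are trivial on the fibre $\Phi$. So in the K-theory of $\Phi$ we have $N_Z=TW_\beta-T\Phi$, and therefore
$$\mathrm{Ob}+E-N_Z=-R\pi_*g^*(N\oplus\nu^*K)=-R\pi_*g^*\hat N=R^1\pi_*g^*\mathcal O(-1)^{\oplus2}.$$
By (1), the coefficient is $k^{-3}$. ∎

**Proof of Theorem B.** Apply the construction of §3 to $P=M_{\beta/k}$, with $h=\mu_k\sigma$, $\mathcal E=\Omega_P$ and $u=dh^*$.

Since $d\log(s^k)=k\,d\log s$, the codifferential of $\mu_k$ is $k$ times the restriction map $H^1(kC_0,K)\to H^1(C_0,K)$. This map is onto. So the injective map $\mu_k$ is a closed embedding, and
$$T^*B\big|_{|\beta/k|}\longrightarrow T^*|\beta/k|$$
is a surjection of vector bundles, hence flat.

Localized Euler classes and proper pushforward commute with flat pullback. So the cycle of $P$ in $T^*B$ is the preimage of its cycle in $T^*|\beta/k|$. By Proposition 7 for the class $\beta/k$, this preimage is $\Lambda_k$. Proposition 8 now reads
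$$\Lambda(W_\beta)=\sum_{k\mid\beta}k^{-3}\,\Lambda(M_{\beta/k})\qquad\text{in }T^*B.$$
Lemma 1 gives Theorem B, and hence Theorem A. ∎
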